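\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{\bf Exact Hadamard Composition,\\ Implicit Equations,\\ and General Tree Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact order of the error made when two singular expansions are composed under the Hadamard product. The estimate is two-sided, allows arbitrary doubling scales of comparison, and holds up to the boundary of the domain on which the factors are given. It sharpens the theorem of Fill, Flajolet, and Kapur, in which the domain shrinks at each product. With the domain fixed, infinitely many products can be composed. It follows that singularity analysis is closed under Hadamard quotients and powers, and under the solution of a class of linear equations that mix Hadamard and ordinary products. As an application, we obtain complete expansions for all moments of costs in random trees with splitting probabilities proportional to $a_ka_{n-k}$, where $a_n\sim n^\beta$ is amenable to singularity analysis. Every real $\beta\neq-2$ is covered, and the conclusion is false at $\beta=-2$.
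\end{abstract}

\bigskip

Suppose that two generating functions are known only through their behaviour at a dominant singularity, and that they are multiplied coefficient by coefficient. Fill, Flajolet, and Kapur~\cite{FFK} showed that singularity analysis still applies to the result. Our aim is to find exactly how much information survives. Section~\ref{s:intro} describes the problem and its background, and Section~\ref{s:dom} introduces the domains in which it is best posed.

The core of the paper is Section~\ref{s:had}, which gives matching upper and lower bounds for Hadamard products (Theorem~\ref{t:main}). Section~\ref{s:inf} passes from one product to infinitely many, and derives two new closure properties (Theorems~\ref{t:calc} and~\ref{t:eq}).

The last part concerns random trees. Section~\ref{s:tree} treats recurrences for which no explicit solution is available (Theorem~\ref{t:tree}), and Section~\ref{s:persp} lists what remains open.

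\section{Introduction}\label{s:intro}

The Hadamard product of $f=\sum f_nz^n$ and $g=\sum g_nz^n$ is $f\odot g=\sum f_ng_nz^n$. Throughout, $r=|1-z|$ and $L(z)=\log\frac1{1-z}$. Singularity analysis~\cite{FO} works in the domains
\[
\Delta(\phi,\eta)=\{z\ne1:\ |z|<1+\eta,\ |\arg(z-1)|>\phi\},\qquad 0<\phi<\pi/2,\quad\eta>0.
\]
The composition theorem of~\cite[\S4]{FFK} rests on the rule
\begin{equation}\label{e:ffk}
O(r^a)\odot O(r^b)=\text{polynomial}+O(r^{a+b+1}),
\end{equation}
with an additional logarithm when $a+b+1\in\Z_{\ge0}$. The hypotheses are made in one $\Delta$-domain and the conclusion is drawn in a smaller one, whose angle the proof takes close to $\pi/2$. This is also the form given in~\cite[\S VI.10]{FS} and used in~\cite[Lemma~12.2]{FJ} and~\cite{FJW}; we know of no sharper one. Recent work such as~\cite{LSS,PM} concerns continuation and monodromy rather than size.

We round the notch of $\Delta$ into two logarithmic spirals, without changing its angle at~$1$. In the resulting domain $\Omega$, with $d=\dist(z,\partial\Omega)$, the error term in~\eqref{e:ffk} has the \emph{exact} order
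\begin{equation}\label{e:power}
r^{a+b+1}\left(\int_{d/r}^{2}\rho^{\min(a,b)}\,d\rho+\mathbf 1_{\{a+b+1\in\Z_{\ge0}\}}\log\Bigl(1+\frac1r\Bigr)\right).
\end{equation}
Thus no angle is lost, and near the boundary there is a transition at $\min(a,b)=-1$. Theorem~\ref{t:main} gives the corresponding formula for general scales of comparison.

A fixed domain matters for the \emph{tree recurrence}
\begin{equation}\label{e:tree}
X_n\overset{\mathcal D}{=}t_n+X_{K_n}+\widetilde X_{n-K_n},\qquad
\mathbb P(K_n=k)=p_{n,k}=\frac{a_ka_{n-k}}{c_n},\qquad c_n=\sum_{k=1}^{n-1}a_ka_{n-k}.
\end{equation}
Here $n\ge2$, $1\le k<n$, the toll $t_n$ is deterministic, $X_1=t_1$, and $\widetilde X$ is a copy of $X$, with $X,\widetilde X,K_n$ independent. These are the Gibbs splitting rules of~\cite{MPW}. The three models of~\cite{FFK} have this form, and each is solved there by a formula with finitely many Hadamard products. For general weights one has only an implicit equation, whose solution by iteration takes infinitely many.

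Roura's real-variable theorems~\cite{Roura} apply to many such recurrences, but mostly give first-order terms. Complete expansions are known under special structure. Chern, Hwang, and Tsai~\cite{CHT} use Cauchy--Euler differential equations. For Aldous's beta-splitting trees~\cite{Aldous}, Aldous and Janson~\cite{AJ} and Chorbadzhiyska, Minchev, and Savov~\cite{CMS} use an exact embedding in an exchangeable fragmentation; see also Svihla~\cite{Svihla}. Theorem~\ref{t:tree} needs no exact structure and covers every moment.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$.

\section{Spiral domains and Hadamard's integral}\label{s:dom}

Let $0<\phi<\pi/2$ and $0<\eta<\pi\cot\phi$. Set
\[
S=\{\rho e^{i\theta}:\rho\ge0,\ |\theta|\le\phi\},\qquad K=(S+2\pi i\Z)\cup\{\Re x\ge\eta\}.
\]
The \emph{spiral domain} is $\Omega=\Omega(\phi,\eta)=\C\setminus\exp K$. It is star-shaped about $0$.

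For $s\in S$ we have $\log(1+s)=\int_0^1s(1+ts)^{-1}dt\in S$. Hence $\Delta(\phi,\eta')\supseteq\Omega(\phi,\eta)$ when $e^\eta\le1+\eta'$. Conversely, $\Omega(\phi,\eta)\supseteq\Delta(\phi',\eta')$ for any $\phi'>\phi$ and all small $\eta'$. So the two families of domains define the same class of functions, with the same angles.

We often work in the variable $x=\log z$, writing $F(x)=f(e^x)$, $G(x)=g(e^x)$, and $D(x)=\dist(x,K)$. The essential property is $K+K\subseteq K$. If the closed disc of centre $y$ and radius $s\ge0$ lies in $K$, then so do all its translates by points of $K$. Therefore
\begin{equation}\label{e:gain}
D(x-y)\ge D(x)+s\qquad(x\notin K).
\end{equation}

Let $\cC$ be the part of $\partial K$ in $|\Im y|\le\pi$, oriented upwards. It consists of four segments, and $\Re y\asymp|y|$ on it. For small $\epsilon>0$, obtain $\cC_\epsilon$ by replacing the part of $\cC$ in $|y|<\epsilon$ with the arc of $|y|=\epsilon$ that lies outside $S$. Primes refer to a second spiral domain.

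\begin{lemma}\label{l:had}
Let $\phi'\le\phi$ and $\eta'\ge\eta$. Let $f$ be analytic in $\Omega'$ and bounded outside each neighbourhood of~$1$, and let $g$ be analytic in $\Omega$. Then $f\odot g$ is analytic in $\Omega$, and
\begin{equation}\label{e:had}
(f\odot g)(e^x)=\frac1{2\pi i}\int_{\cC'_\epsilon}F(y)\,G(x-y)\,dy\qquad(D(x)>\epsilon),
\end{equation}
where on $\partial K'$ the function $F$ is given by its limits from the left.
\end{lemma}

\begin{proof}
For $\tau>0$, the path $\cC'_\epsilon-\tau$ avoids $K'$ and stays within distance $\epsilon+\tau$ of $K\supseteq K'$. By~\eqref{e:gain}, the integral along this path is analytic in $\{D>\epsilon+\tau\}$. That set is connected, since it contains a left half-plane and is stable under moving left. When $\Re x$ is very negative, the substitution $\xi=e^y$ gives the classical integral $\frac1{2\pi i}\oint f(\xi)g(z/\xi)\,d\xi/\xi$ for $f\odot g$. Since $\epsilon$ and $\tau$ are arbitrarily small, $f\odot g$ continues to $\Omega$. Finally let $\tau\to0$. The boundary values exist almost everywhere by Fatou's theorem, and the convergence is dominated.
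\end{proof}

The continuation asserted here is due to Hadamard~\cite{Had}. Our concern is with estimates.

\begin{remark}
No $\Delta$-domain is stable under $\odot$. Take $z_1=1+s$ with $|s|$ small and $\arg s$ slightly less than $\phi$. Then $f=(1-z/z_1)^{-1}$ is bounded in $\Delta$, while $f\odot f$ has a pole at $z_1^2\in\Delta$.
\end{remark}

\section{Hadamard products and exact error terms}\label{s:had}

\begin{definition}
A \emph{gauge} is a measurable function $u:(0,\infty)\to(0,\infty)$ such that $u(\rho)\asymp u(\rho')$ whenever $\frac12\le\rho/\rho'\le2$. For $f$ analytic in $\Omega$, set $\|f\|_u=\sup_\Omega|f(z)|/u(|1-z|)$.
\end{definition}

Powers are gauges, with or without logarithmic factors, and so are scales that oscillate between different powers. Fix gauges $u,v$ and put $w=uv$. An integer $k\ge0$ is \emph{admissible} if $k=0$ or $\int_0^1w(\rho)\rho^{1-k}d\rho<\infty$. For $z\in\Omega$, with $r=|1-z|$ and $d=\dist(z,\partial\Omega)\le r$, define
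\begin{equation}\label{e:E}
E(z)=v(r)\int_d^{2r}u(\rho)\,d\rho+u(r)\int_d^{2r}v(\rho)\,d\rho
+r^k\int_r^{r+1}\frac{w(\rho)}{\rho^k}\,d\rho+r^{k-1}\int_0^r\frac{w(\rho)}{\rho^{k-1}}\,d\rho .
\end{equation}
The last term is omitted when $k=0$. Note that $E\gtrsim rw(r)+r^k$, and that $E$ changes by a bounded factor when $r$ and $d$ do. In this section, implied constants depend only on $\Omega,u,v,k$.

For $k\ge1$, let $P_{f,g}$ be the polynomial of degree less than $k$ such that $f\odot g-P_{f,g}=o(r^{k-1})$ as $z\uparrow1$ along the real axis. It is unique if it exists, and so it is bilinear in $(f,g)$. For $k=0$, put $P_{f,g}=0$.

\subsection{Upper bounds}

\begin{proposition}\label{p:up}
Let $k$ be admissible and $\|f\|_u,\|g\|_v\le1$. Then $P_{f,g}$ exists, and $|f\odot g-P_{f,g}|\lesssim E$ throughout $\Omega$.
\end{proposition}

\begin{proof}
Assume first that $|z|\ge\frac12$, and let $x=\log z$ with $|\Im x|\le\pi$. We may measure distances in the $x$-plane, so we take $r=|x|$ and $d=D(x)$. Apply~\eqref{e:had} with $\Omega'=\Omega$ and $\epsilon$ a small fixed multiple of $d$. On $\cC_\epsilon$ we then have $|y|\gtrsim d$ and $D(x-y)\ge d/2$.

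The length of $\cC_\epsilon$ inside any disc is at most a constant times its radius. A dyadic decomposition thus gives, for any point $p$ and $0<s\le s'$,
\begin{equation}\label{e:len}
\int_{y\in\cC_\epsilon,\ s\le|y-p|\le s'}u(|y-p|)\,|dy|\lesssim\int_s^{2s'}u(\rho)\,d\rho,
\end{equation}
and likewise for $v$. Let $\Lambda$ be a large constant, and suppose for now that $r\le r_0$, with $\Lambda r_0$ small.

\emph{The part $|y|\le\Lambda r$.} If $|y|\le r/2$ then $|x-y|\asymp r$; otherwise $|y|\asymp r$. By~\eqref{e:len} with $p=0$ and $p=x$, this part of the integral is at most a constant times the first two terms of~\eqref{e:E}.

\emph{The part $|y|>\Lambda r$.} For $y\in\cC$ we have $\Re y\asymp|y|$. So there is a disc of radius $\asymp|y|$ about $-y$ which lies in the left half-plane and on which $|G|\lesssim v(|y|)$. Cauchy's estimates give $|G^{(j)}(-y)|\lesssim v(|y|)|y|^{-j}$ for $j\le k$ and, when $|y|>\Lambda r$,
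\[
\Bigl|G(x-y)-\sum_{j<k}G^{(j)}(-y)\frac{x^j}{j!}\Bigr|\lesssim v(|y|)\Bigl(\frac r{|y|}\Bigr)^k .
\]
After multiplication by $F(y)$ and integration, this remainder contributes at most a constant times the third term of~\eqref{e:E}.

\emph{The polynomial.} Since $k$ is admissible, the integrals
\[
p_j=\frac1{2\pi i\,j!}\int_{\cC}F(y)\,G^{(j)}(-y)\,dy\qquad(0\le j<k)
\]
converge absolutely and are $O(1)$. The portion $|y|\le\Lambda r$ of $\sum_{j<k}p_jx^j$ is at most a constant times $\sum_{j<k}\int_0^{\Lambda r}w(\rho)(r/\rho)^jd\rho$, hence a constant times the fourth term of~\eqref{e:E}. Altogether,
\[
\Bigl|(f\odot g)(e^x)-\sum_{j<k}p_jx^j\Bigr|\lesssim E .
\]
The sum agrees, up to $O(r^k)$, with a polynomial $P$ in $1-z$ of degree less than $k$. On the real axis $d\asymp r$, and for $k\ge1$ admissibility and dominated convergence give $E=o(r^{k-1})$. Thus $P=P_{f,g}$.

If $r>r_0$, then $P=O(1)$ and $E\gtrsim1$. Moreover $e^y$ and $e^{x-y}$ cannot both be close to $1$. Hence~\eqref{e:len}, with $p=0$ and $p\in x+2\pi i\Z$, bounds the whole integral by $O(E)$. The disc $|z|<\frac12$ is covered by the maximum principle.
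\end{proof}

\subsection{Lower bounds}

Each integral in~\eqref{e:E} is a sum over dyadic scales. We attain each scale with a pair of rational functions, and then combine the pairs by the usual device of averaging over signs.

\begin{proposition}\label{p:low}
Let $k$ be admissible. For every $z\in\Omega$ close enough to $1$, there are rational functions with $\|f\|_u,\|g\|_v\le1$ and $|(f\odot g)(z)-P_{f,g}(z)|\gtrsim E(z)$.
\end{proposition}

\begin{proof}
Fix $z$ and put $\mathcal B(f,g)=(f\odot g)(z)-P_{f,g}(z)$. Suppose that a finite family of pairs satisfies
\begin{equation}\label{e:fam}
\sum_\rho|f_\rho(\xi)|\lesssim u(|1-\xi|),\qquad\sum_\rho|g_\rho(\xi)|\lesssim v(|1-\xi|)\qquad(\xi\in\Omega).
\end{equation}
Multiply each $g_\rho$ by a unimodular constant so that $\mathcal B(f_\rho,g_\rho)\ge0$. The average of $\mathcal B(\sum\varepsilon_\rho f_\rho,\sum\varepsilon_\rho g_\rho)$ over all signs $\varepsilon_\rho=\pm1$ is $\sum\mathcal B(f_\rho,g_\rho)$. So some pair of bounded norms attains $\sum|\mathcal B(f_\rho,g_\rho)|$. It remains to find a suitable family for each term of~\eqref{e:E}.

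Write $\langle s,s'\rangle=\min(s/s',s'/s)$. Choose an integer $N\ge1$ such that $u(s)/u(s')$ and $v(s)/v(s')$ are $O(\langle s,s'\rangle^{1-N})$, and let $q=2N-1$. For $0<\rho\le1$ put $\zeta=1+\rho$. A disc of radius $\asymp\rho$ about $\log\zeta$ lies in $S$. Since $K+S\subseteq K$, it follows that
\begin{equation}\label{e:geo}
|\xi-\zeta z_1|\asymp\rho+|\xi-z_1|\qquad(\xi\in\Omega,\ z_1\notin\Omega,\ |z_1|\le2).
\end{equation}
In all the families we take
\[
f_\rho(\xi)=u(\rho)\,\frac{\rho^N(1-\xi)^N}{(\zeta-\xi)^{2N}} .
\]
By~\eqref{e:geo}, $|f_\rho(\xi)|\lesssim u(\rho)\langle\rho,|1-\xi|\rangle^N$ in $\Omega$. So the first half of~\eqref{e:fam} holds when $\rho$ runs through a geometric progression of ratio~$2$. Pushing the Hadamard contour to infinity gives
\begin{equation}\label{e:res}
(f_\rho\odot g)(\xi)=-\Res_{\omega=\zeta}\frac{f_\rho(\omega)g(\xi/\omega)}{\omega}=\sum_{j=0}^qe_j\,\xi^jg^{(j)}(\xi/\zeta),
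\end{equation}
where $e_j=-\frac1{j!}\Res_{\omega=\zeta}f_\rho(\omega)(\omega^{-1}-\zeta^{-1})^j\omega^{-1}$. Estimating on $|\omega-\zeta|=\rho/2$ gives $|e_j|\lesssim u(\rho)\rho^{j+1}$. For $j=q$ the pole is simple, and $|e_q|\asymp u(\rho)\rho^{q+1}$. Write $h_\rho=f_\rho\odot g_\rho$.

\smallskip
\emph{The first two terms.} By symmetry we need only treat the first. Let $z_0\in\partial\Omega$ be nearest to $z$. For $\rho=2^{-j}r\in[d,r]$, put
\[
g_\rho(\xi)=v(r)\Bigl(\frac{1-\xi}r\Bigr)^{N}\Bigl(\frac{\xi-1/\zeta}r\Bigr)^{q+k}\Bigl(\frac{\xi-z/\zeta}\rho\Bigr)^{q}\,\frac{\xi-z}\rho\,\Bigl(\frac\rho{\xi-\zeta z_0}\Bigr)^{2q+k+2N+1}.
\]
Let $\xi\in\Omega$ and $s=|\xi-z|/\rho$. By~\eqref{e:geo}, $|\xi-\zeta z_0|\asymp\rho(1+s)$, whence
\[
|g_\rho(\xi)|\lesssim v(r)\Bigl(\frac{|1-\xi|}r\Bigr)^N\frac s{(1+s)^{2N+1}} .
\]
The last factor has sum $O((1+|\xi-z|/r)^{-2N})$ over $\rho$. Hence $\sum|g_\rho(\xi)|\lesssim v(r)\langle r,|1-\xi|\rangle^N$, and~\eqref{e:fam} holds.

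The zero of $g_\rho$ at $1/\zeta$ has order at least $q+k$. By~\eqref{e:res}, $h_\rho$ vanishes to order at least $k$ at~$1$, so its polynomial $P$ is zero. At $z/\zeta$ there is a zero of order exactly $q$, and each of the other four bracketed factors has modulus $\asymp1$. Therefore
\[
|\mathcal B(f_\rho,g_\rho)|=|e_qz^qg_\rho^{(q)}(z/\zeta)|\asymp\rho\,u(\rho)\,v(r).
\]
The sum over $\rho$ is $\asymp v(r)\int_d^{2r}u$.

\smallskip
\emph{The last two terms.} For an integer $l\ge0$ and $\rho=2^{-j}\le1$, put
\[
g_\rho(\xi)=v(\rho)\,\frac{\rho^N(1-\xi)^N}{(\zeta-\xi)^{2N}}\Bigl(\frac{\xi-1/\zeta}{\zeta-\xi}\Bigr)^{q+l}.
\]
The last factor is bounded in $\Omega$, so~\eqref{e:fam} holds. Wherever $|\xi-\zeta|\gtrsim\rho$ we have $|g_\rho(\xi)|\lesssim v(\rho)\rho/|\zeta-\xi|$. If $\xi\in\Omega$ or $|\xi-1|\le\rho/2$, then $|\zeta-\xi/\zeta|\asymp\rho+|1-\xi|$. For these $\xi$, Cauchy's estimates and~\eqref{e:res} give
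\begin{equation}\label{e:h}
|h_\rho(\xi)|\lesssim\rho\,w(\rho)\,\frac\rho{\rho+|1-\xi|}.
\end{equation}
Also by~\eqref{e:res}, the Taylor series of $h_\rho$ at $1$ begins with $\kappa(\xi-1)^l$, where $|\kappa|\asymp w(\rho)\rho^{1-l}$. Let $\Lambda$ be a large constant.

Take $l=k$ and $\Lambda r\le\rho\le1$. Then $P=0$. By~\eqref{e:h}, the rest of the Taylor series at $z$ is $O(\rho w(\rho)(r/\rho)^{k+1})$. Thus $|\mathcal B(f_\rho,g_\rho)|\gtrsim\rho w(\rho)(r/\rho)^k$.

If $k\ge1$, take $l=k-1$ and $\rho\le r/\Lambda$. Then $P(z)=\kappa(z-1)^{k-1}$, which dominates $h_\rho(z)$ by~\eqref{e:h}. Thus $|\mathcal B(f_\rho,g_\rho)|\gtrsim\rho w(\rho)(r/\rho)^{k-1}$.

Summing over $\rho$, with finitely many values in the second case, recovers the third and fourth terms of~\eqref{e:E} apart from the range $\rho\asymp r$. That range contributes $O(rw(r))$, which the first term already covers.
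\end{proof}

\subsection{The composition rule}

Lemma~\ref{l:had} and the two propositions combine into the main result.

\begin{theorem}[Exact Hadamard composition]\label{t:main}
Let $\Omega$ be a spiral domain, let $u,v$ be gauges, and let $k$ be admissible. If $\|f\|_u$ and $\|g\|_v$ are finite, then $f\odot g$ is analytic in the same domain $\Omega$, and
\[
|(f\odot g)(z)-P_{f,g}(z)|\lesssim\|f\|_u\|g\|_v\,E(z)\qquad(z\in\Omega).
\]
Moreover, uniformly for $z\in\Omega$ near $1$,
\[
\sup_{\|f\|_u\le1,\ \|g\|_v\le1}|(f\odot g)(z)-P_{f,g}(z)|\asymp E(z).
\]
\end{theorem}

For $u=\rho^a$ and $v=\rho^b$, the integer $k=\max(0,\lceil a+b+1\rceil)$ is admissible, and evaluating~\eqref{e:E} gives~\eqref{e:power}. We obtain the following form of the theorem of~\cite{FFK}.

\begin{corollary}\label{c:comp}
Suppose that $f$ and $g$ are analytic in $\Omega$ and that, throughout $\Omega$,
\[
f=\sum_i\kappa_i(1-z)^{\alpha_i}+O(r^A),\qquad g=\sum_j\kappa'_j(1-z)^{\beta_j}+O(r^B).
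\]
Here the sums are finite and the exponents are complex, with $a=\min\Re\alpha_i\le A$ and $b=\min\Re\beta_j\le B$. Put $c=1+\min(a+B,A+b)$. Then there is a polynomial $P$ of degree less than $c$ such that, throughout $\Omega$,
\begin{multline*}
f\odot g=\sum_{i,j}\kappa_i\kappa'_j\,(1-z)^{\alpha_i}\odot(1-z)^{\beta_j}+P(z)\\
+O\Bigl(r^c\int_{d/r}^2\rho^{\min(a,b)}d\rho+\mathbf 1_{\{c\in\Z_{\ge0}\}}\,r^c\log\Bigl(1+\frac1r\Bigr)\Bigr).
\end{multline*}
The integral is bounded on $\Omega$ if $a,b>-1$. For all $a$ and $b$, it is bounded on $\Omega(\phi',\eta')$ whenever $\phi'>\phi$ and $\eta'<\eta$.
\end{corollary}

\begin{proof}
Write $f=f_s+R_f$ and $g=g_s+R_g$, separating the finite sums from the remainders. Apply~\eqref{e:power} to $R_f\odot g$ and to $f_s\odot R_g$, and absorb powers $(1-z)^j$ with $j\ge c$ into the error. In the smaller domain, $d\asymp r$.
\end{proof}

\begin{remark}
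Neither the bound nor the domain can be improved. Suppose that $\mathcal E>0$ satisfies $f\odot g-P_{f,g}=O(\mathcal E)$ for every pair of finite norms. The uniform boundedness principle then gives $\mathcal E\gtrsim E$ near~$1$. As for the domain, let $z_1$ be exterior to $\Omega$ and $g=(1-z)^N/(z_1-z)$. By~\eqref{e:res}, $f_\rho\odot g$ has a pole at $(1+\rho)z_1$, and every exterior point of $\Omega$ has this form.
\end{remark}

\begin{example}
For $u=v=\rho^{-1/2}\log^{-1/2}(e+1/\rho)$ and $k=0$, the exact order near $1$ is $\log\log(1/r)$. For $u=v=\rho^{-1}$ it is $r^{-1}\log(2r/d)$, so a logarithm appears at the boundary even though $a+b+1<0$.\hfill$\Box$
\end{example}

\section{Infinitely many products}\label{s:inf}

We first reduce the existence of a complete singular expansion to a crude growth bound. We then obtain such bounds by iterating~\eqref{e:had} in a fixed domain.

\subsection{From coefficients back to functions}

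\begin{definition}
A function is \emph{tempered} if it is analytic in some $\Delta$-domain and is $O(r^{-M})$ there for some $M$. It is \emph{amenable} if, in one such domain and for every $N$, it equals a finite linear combination of terms $(1-z)^\lambda L(z)^j$ up to $O(r^N)$. A sequence has a \emph{complete expansion} if, for every $N$, it equals a finite linear combination of terms $n^\lambda\log^jn$ up to $O(n^{-N})$. In both cases $\lambda\in\C$ and $j\in\Z_{\ge0}$.
\end{definition}

Such expansions are unique; in particular, a sequence that is $O(n^a)$ has no term with $\Re\lambda>a$. The polylogarithms $\Li_{\lambda,j}=\sum_{n\ge1}n^{-\lambda}(\log n)^jz^n$ are amenable~\cite{Fl99}, and we write $\Li_\lambda=\Li_{\lambda,0}$.

A tempered $f$ has polynomially bounded coefficients. For large $\Re s$ it has the Mellin transform
\[
f^*(s)=\int_0^\infty\bigl(f(e^{-t})-f_0\bigr)t^{s-1}dt=\Gamma(s)\sum_{n\ge1}f_nn^{-s}.
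\]
Call a function \emph{tame} in an open half-plane $\Re s>\sigma$, or in $\C$, if it is meromorphic there and, in each closed vertical strip of finite width inside it, has finitely many poles and decays faster than every power of $|\Im s|$.

\begin{proposition}\label{p:zig}
For tempered $f$, the following are equivalent: (a) $f$ is amenable; (b) $(f_n)$ has a complete expansion; (c) $f^*$ continues to a tame function in $\C$.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) is the transfer theorem of~\cite{FO}; see also~\cite[Ch.~VI]{FS}.

(b)$\Rightarrow$(c). The Dirichlet series is a finite combination of functions $\zeta^{(j)}(s-\lambda)$, plus a series that converges absolutely for $\Re s>1-N$. It thus has polynomial growth in strips, while $\Gamma$ decays exponentially.

(c)$\Rightarrow$(a). Let $N>0$ be such that $f^*$ has no pole on $\Re s=-N$. Mellin inversion (see~\cite{FGD}) shows that
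\[
R(t)=f(e^{-t})-f_0-\sum_{\Re s>-N}\Res f^*(s)t^{-s}
\]
is $O(t^N)$ as $t\downarrow0$ along the reals. Since $f$ is tempered, $R(t)=O(|t|^{-M})$ near $0$ in a sector $|\arg t|\le\theta$, where $\theta>\pi/2$ and $M$ do not depend on $N$. Consider
\[
R(e^\xi)\exp\Bigl(-N\xi-i\,\frac{N+M}{2\theta}\,\xi^2\Bigr)
\]
in a half-strip $\Re\xi\le\xi_0$, $0\le\Im\xi\le\theta$. It is bounded on the boundary and grows at most exponentially. By the Phragm\'en--Lindel\"of principle it is bounded. The lower half-strip is symmetric, so
\[
R(t)=O\bigl(|t|^{N-(N+M)|\arg t|/\theta}\bigr).
\]
Fix $\theta'\in(\pi/2,\theta)$. In $|\arg t|\le\theta'$ this exponent tends to infinity with $N$, uniformly. Expanding $t=-\log z$ in powers of $1-z$ gives (a).
\end{proof}

This justifies the ``Zigzag'' procedure of~\cite{FFK} without assuming that a singular expansion exists. Tempered functions are closed under $\odot$ by Theorem~\ref{t:main}, so amenable functions are too. They are plainly closed under sums and ordinary products. We also record that, for amenable $f$,
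\begin{equation}\label{e:star}
f_n=O(n^{-\sigma'})\ \text{ and }\ \sigma<\sigma'\quad\Longrightarrow\quad f=\text{polynomial}+O(r^{\sigma-1})
\end{equation}
in a $\Delta$-domain. Indeed, in $\Re s>1-\sigma'$ the only possible poles of $f^*$ are the simple poles of $\Gamma$.

\subsection{Iteration in a fixed domain}

Fix $\Omega$ and regard $\delta=1-e^{-D(x)}\in(0,1)$ as a function of $D$. Note that $\delta\lesssim r$. For an integer $M\ge2$ put $\omega_M=(e^D-1)^{-M}$. A \emph{majorant of order $M$} is a function $\Phi=\chi(D)\,\omega_M$ with $\chi$ positive and nonincreasing. We write $g\preceq\Phi$ if $g$ is analytic in $\Omega$ and $|G(x)|\le\Phi(D(x))$ for all $x\notin K$, and we use the same notation for other functions of $D$.

If $g\preceq\Phi$, then $g$ is divisible by $z^M$. If $g$ is divisible by $z^M$ and is $O(r^{-M})$ in $\Omega$, then $g\preceq C\omega_M$ for some $C$. If $g\preceq C\delta^{-1}\omega_M$, then $g$ is tempered. Since $e^{D+s}-1\ge(e^D-1)(1+s/\delta)$, every majorant satisfies
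\begin{equation}\label{e:maj}
\Phi(D+s)\le\Phi(D)\,(1+s/\delta)^{-M}\qquad(s\ge0).
\end{equation}
We say that $\Omega$ is \emph{small enough} if $\phi$ is close enough to $\pi/2$ and $\eta$ is close enough to $0$.

\begin{lemma}\label{l:smooth}
Let $g\preceq\Phi$, where $\Phi$ is a majorant of order $M$, and let $0<\sigma<M$.

(i) We have $\displaystyle\Li_\sigma\odot g\preceq\frac{\Gamma(M-\sigma)}{\Gamma(M)}\Bigl(\frac\delta{\sin\phi}\Bigr)^\sigma\Phi$.

(ii) Let $m$ be amenable, with $m_n=m_*n^{-\sigma}+O(n^{-\sigma-\epsilon})$ for some $m_*\in\C$ and $\epsilon>0$. If $\Omega$ is small enough, there are $C$ and $M_0$, depending only on $m,\sigma,\Omega$, such that $m\odot g\preceq C(\delta/M)^\sigma\Phi$ whenever $M\ge M_0$.
\end{lemma}

\begin{proof}
(i) Comparing coefficients gives $(\Li_\sigma\odot g)(e^x)=\Gamma(\sigma)^{-1}\int_0^\infty G(x-y)y^{\sigma-1}dy$. By~\eqref{e:gain}, $D(x-y)\ge D(x)+y\sin\phi$. Now use~\eqref{e:maj} and
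\begin{equation}\label{e:beta}
\int_0^\infty\Bigl(1+\frac{cy}\delta\Bigr)^{-M}y^{\sigma-1}dy=\Bigl(\frac\delta c\Bigr)^\sigma\frac{\Gamma(\sigma)\Gamma(M-\sigma)}{\Gamma(M)} .
\end{equation}

(ii) By~\eqref{e:star}, $m=m_*\Li_\sigma+Q+\widetilde m$, where $Q$ is a polynomial and $\widetilde m=O(r^{\sigma-1})$ in some $\Omega(\phi',\eta')$. Take $\phi>\phi'$, $\eta<\eta'$, and $M>\deg Q$. Then $Q\odot g=0$, and (i) handles $\Li_\sigma$. For $\widetilde m$, use Lemma~\ref{l:had}; since $\sigma>0$, we may let the small arc shrink to the origin and integrate over $\cC'$. For $y\in\cC'$, the disc of centre $y$ and radius $c|y|$ lies in $K$, for a fixed $c>0$. By~\eqref{e:gain} and~\eqref{e:maj},
\[
|(\widetilde m\odot g)(e^x)|\lesssim\Phi\int_{\cC'}\Bigl(1+\frac{c|y|}\delta\Bigr)^{-M}|y|^{\sigma-1}|dy| .
\]
The first factor of the integrand decreases with $|y|$. Hence the vertical parts of $\cC'$ contribute at most a constant times the radial ones, and~\eqref{e:beta} applies. Finally, $\Gamma(M-\sigma)/\Gamma(M)=O(M^{-\sigma})$.
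\end{proof}

\begin{theorem}[Analytic functions of coefficients]\label{t:calc}
Let $m$ be amenable with $m_n=O(n^{-\epsilon})$ for some $\epsilon>0$, and let $\Psi$ be analytic at $0$. Then $\sum_{n\ge n_0}\Psi(m_n)z^n$ is amenable for large $n_0$. In particular, if $f$ is amenable and $f_n=cn^\lambda(1+O(n^{-\epsilon}))$ with $c\ne0$, then $\sum_{n\ge n_0}f_n^{\,p}z^n$ is amenable for every $p\in\C$.
\end{theorem}

Here $f_n^{\,p}$ means $c^pn^{\lambda p}(1+O(n^{-\epsilon}))^p$. The case $p=-1$ gives Hadamard quotients.

\begin{proof}
Let $Tg=m\odot g$. By Lemma~\ref{l:smooth} with $m_*=0$ and $\sigma=\epsilon/2$, the relation $g\preceq\omega_M$ implies $Tg\preceq CM^{-\sigma}\omega_M$. Choose $M$ so that $CM^{-\sigma}$ is less than the radius of convergence of $\Psi(\xi)=\sum\Psi_j\xi^j$. Then $\sum_j\Psi_jT^j\bigl(z^M/(1-z)\bigr)$ converges in $\Omega$ to a tempered function. Its coefficients are $\Psi(m_n)$ for $n\ge M$, and these have a complete expansion by Taylor's formula. Proposition~\ref{p:zig} applies. For the last assertion, take $m_n=f_n/(cn^\lambda)-1$ and $\Psi(\xi)=(1+\xi)^p$, and form the Hadamard product with $c^p\Li_{-\lambda p}$.
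\end{proof}

Statements about continuation alone for series of this kind are classical, going back to Leau, Le Roy, and Lindel\"of; see~\cite{Bie}.

\subsection{Implicit equations}

\begin{theorem}[Hadamard equations]\label{t:eq}
Let $m$, $B$, $g$ be amenable. Suppose that one of the following holds for some $0<\epsilon\le1$.
\begin{itemize}
\item[(I)] $m_n=m_*n^\mu+O(n^{\mu-\epsilon})$ and $B=b_*(1-z)^{-\mu}+O(r^{\epsilon-\mu})$, where $\mu>0$ and $m_*\ne0$.
\item[(II)] $m_n=\log n+m_*+O(n^{-\epsilon})$ and $B=L+b_*+O(r^\epsilon)$. In this case we set $\mu=0$.
\item[(III)] The two estimates in (I) hold with $\mu<0$ and $b_*\neq0$, and $B(z)\ne0$ for $|z|\le1$, $z\ne1$.
\end{itemize}
Then every formal power series $f$ with $f(0)=0$ that satisfies
\begin{equation}\label{e:eq}
m\odot f-Bf=g
\end{equation}
is amenable.
\end{theorem}

\begin{proof}
\emph{Step 1: $f$ is tempered.} Fix $\Omega$ small enough, and let $M$ be large. Write $f=Q+\widetilde f$, where $Q$ is a polynomial and $z^M$ divides $\widetilde f$. Then
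\[
m\odot\widetilde f-B\widetilde f=\widetilde g,\qquad\text{where}\quad\widetilde g=g-m\odot Q+BQ.
\]
The function $\widetilde g$ is divisible by $z^M$, and it is $O(r^{-M_1})$ in $\Omega$ with $M_1$ independent of $M$. In all three cases $m_n\ne B(0)$ for large $n$, so $\widetilde f$ is the only formal solution divisible by $z^M$. We recast the equation as $\widetilde f=T\widetilde f+g_1$, with $g_1\preceq C'\omega_M$. It then suffices to show that $\sum_jT^jg_1$ converges locally uniformly in $\Omega$ to a tempered function. Below, $C$ and $C_1$ do not depend on $M$.

Case (I). By Theorem~\ref{t:calc}, $\check m=\sum_{n\ge n_0}z^n/m_n$ is amenable. Put $Th=\check m\odot(Bh)$ and $g_1=\check m\odot\widetilde g$. If $h\preceq\omega_M$, then $Bh\preceq C\delta^{-\mu}\omega_M$, which is a majorant. Lemma~\ref{l:smooth} with $\sigma=\mu$ gives $Th\preceq CM^{-\mu}\omega_M$. So $T$ is a contraction for large $M$.

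Case (III). If $\Omega$ is small enough, then $|1/B|\lesssim r^\mu\lesssim\delta^\mu$ in $\Omega$. This follows from the estimate for $B$ near $1$, and from compactness elsewhere. Put $Th=(m\odot h)/B$ and $g_1=-\widetilde g/B$. If $h\preceq\omega_M$, then Lemma~\ref{l:smooth} with $\sigma=-\mu$ gives $Th\preceq CM^\mu\omega_M$. Again $T$ is a contraction.

Case (II). Let $\ell_n=n\log n/(n-1)$ for $n\ge2$, so that $1/\ell_n=\int_0^1n^{-\sigma}d\sigma$. Thus $Jh=\int_0^1(\Li_\sigma\odot h)\,d\sigma$ divides the $n$th coefficient of $h$ by $\ell_n$. The series $e=\sum_{n\ge2}(m_n-m_*-\ell_n)z^n$ is amenable, since $\sum\ell_nz^n$ is a Hadamard product of amenable functions. Its coefficients are $O(n^{-\epsilon/2})$. Put
\[
Th=J\bigl((B-m_*)h-e\odot h\bigr),\qquad g_1=J\widetilde g,
\]
and let $Z=\log(1/\delta)$ and $Z_M=\log((M-1)\sin\phi)>0$. By log-convexity, $\Gamma(M-\sigma)/\Gamma(M)\le(M-1)^{-\sigma}$ for $0\le\sigma\le1$. Hence, for any majorant $\Phi$ of order $M$, Lemma~\ref{l:smooth}(i) shows that
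\[
h\preceq\Phi\quad\Longrightarrow\quad Jh\preceq\Phi\int_0^1e^{-\sigma(Z+Z_M)}d\sigma\le\frac\Phi{Z+Z_M}.
\]
On the other hand, $|B|\le Z+C$ in $\Omega$. Together with Lemma~\ref{l:smooth}(ii), this gives $(B-m_*)h-e\odot h\preceq(Z+C_1)\Phi$, which is a majorant. Consequently
\[
Th\preceq\frac{Z+C_1}{Z+Z_M}\,\Phi .
\]
Choose $M$ with $Z_M>C_1$. The ratio is then less than $1$ and nonincreasing in $D$, so the right side is again a majorant and the estimate can be iterated. Summing the geometric series gives $\sum_jT^jg_1\preceq C'\frac{Z+Z_M}{Z_M-C_1}\,\omega_M$. The convergence is locally uniform, and the sum is tempered.

\smallskip
\emph{Step 2: $f^*$ is tame in $\C$.} By Step 1 it is tame in some right half-plane. Assuming that it is tame for $\Re s>\sigma$, we show that it is tame for $\Re s>\sigma-\epsilon$.

Take Mellin transforms in~\eqref{e:eq}, and insert the expansions of $m_n$ and of $B(e^{-t})$ to a high order. A term $n^\lambda\log^jn$ of $m_n$ and a term $t^\lambda\log^jt$ of $B(e^{-t})$ contribute, respectively,
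\begin{equation}\label{e:mel}
\Gamma(s)\,(-\partial_s)^j\frac{f^*(s-\lambda)}{\Gamma(s-\lambda)}\qquad\text{and}\qquad\partial_s^jf^*(s+\lambda).
\end{equation}
The leading terms named in (I)--(III) add up to $\Theta(s)f^*(s-\mu)$, where
\begin{equation}\label{e:Theta}
\Theta(s)=m_*\frac{\Gamma(s)}{\Gamma(s-\mu)}-b_*\quad\text{in (I), (III)},\qquad\Theta(s)=\psi(s)+m_*-b_*\quad\text{in (II)}.
\end{equation}
Here $\psi=\Gamma'/\Gamma$. In case (II), $L(e^{-t})=-\log t+O(t)$, and the two terms $\partial_sf^*$ cancel.

All other terms have $\Re\lambda\le\mu-\epsilon$ in $m_n$, or $\Re\lambda\ge\epsilon-\mu$ in $B(e^{-t})$. Tameness is preserved by differentiation. By Stirling's formula, it is also preserved by multiplication by $\Gamma(s)(1/\Gamma)^{(i)}(s-\lambda)$. So these terms are tame for $\Re s>\sigma+\mu-\epsilon$.

The two remainders are tame in that half-plane too, once the order of expansion is high enough. The remainder of $m_n$ gives $\Gamma(s)$ times an absolutely convergent Dirichlet series. The remainder of $B$ gives the Mellin transform of a function that is analytic in $|\arg t|\le\pi/4$, vanishes to high order at $0$, and decays exponentially at infinity because $f(0)=0$. Rotating the ray of integration by $\pm\pi/4$ shows that this transform decays exponentially in strips. Finally, $g^*$ is tame by Proposition~\ref{p:zig}.

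Thus $\Theta(s)f^*(s-\mu)$ continues to a tame function for $\Re s>\sigma+\mu-\epsilon$. As $|\Im s|\to\infty$ in a strip, $\Theta\to\infty$ in cases (I) and (II), and $\Theta\to-b_*\ne0$ in case (III). So in each strip $1/\Theta$ has finitely many poles and is bounded far from the real axis. This proves the inductive step, and Proposition~\ref{p:zig} completes the proof.
\end{proof}

\begin{remark}
Step 2 follows the familiar pattern of Mellin analysis at a conical point~\cite{Kon}, with $\Theta$ as indicial function. It also locates the exponents. By~\eqref{e:mel}, each power of $n$ in the expansion of $f_n$ has exponent $s_0-\mu-1-\nu$. Here $s_0$ is a zero of $\Theta$, a pole of $g^*$, or a nonpositive integer. The shift $\nu$ is a finite sum, possibly empty, of numbers $\mu-\lambda$ with $n^\lambda$ occurring in $m_n$, and of numbers $\mu+\lambda$ with $t^\lambda$ occurring in $B(e^{-t})$.
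\end{remark}

\section{Applications: tree recurrences with general weights}\label{s:tree}

We return to~\eqref{e:tree}. Multiplying $a_n$ by $c\rho^n$ does not change $p_{n,k}$, so we normalize as follows:
\begin{equation}\label{e:w}
a_n>0,\qquad A(z)=\sum_{n\ge1}a_nz^n\ \text{ is amenable},\qquad a_n=n^\beta\bigl(1+O(n^{-\epsilon})\bigr),
\end{equation}
for some real $\beta$ and $\epsilon>0$. With size measured by leaves, binary search trees have $\beta=0$ and uniform binary trees have $\beta=-\frac32$. The union--find model, where $a_n\propto n^{n-1}e^{-n}/n!$, also has $\beta=-\frac32$. Further examples are the beta-splitting weights $\Gamma(n+\beta+1)/n!$ for $\beta>-2$, and the pure powers $n^\beta$ for any $\beta$.

Put $m_n=c_n/a_n$ for $n\ge1$, with $c_1=0$. Since $\sum c_nz^n=A^2$, Theorem~\ref{t:calc} shows that $m$ is amenable.

\begin{lemma}\label{l:tree}
Assume~\eqref{e:w} with $\beta\ne-2$. If $f(0)=0$ and $m\odot f-2Af$ is amenable, then $f$ is amenable.
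\end{lemma}

\begin{proof}
We verify the hypotheses of Theorem~\ref{t:eq}, with the following parameters ($\gamma$ is Euler's constant and $\kappa$ is defined below).
\[
\begin{array}{c|cccc}
\hline
\text{Range}&\text{Case}&\mu&m_*&b_*\\
\hline\hline
\beta>-1&\text{(I)}&\beta+1&\Gamma(\mu)^2/\Gamma(2\mu)&2\Gamma(\mu)\\
\beta=-1&\text{(II)}&0&\gamma+\kappa&\kappa\\
-2<\beta<-1&\text{(III)}&\beta+1&\Gamma(\mu)^2/\Gamma(2\mu)&2\Gamma(\mu)\\
\beta<-2&\text{(III)}&-1&-2\beta A'(1)&-2A'(1)\\
\hline
\end{array}
\]
The value of $\epsilon$ may decrease from line to line. By~\eqref{e:star}, $A=\Li_{-\beta}+\text{polynomial}+O(r^{\epsilon-\beta-1})$.

If $\beta>-1$, then $A=\Gamma(\mu)(1-z)^{-\mu}+O(r^{\epsilon-\mu})$. Squaring and transferring gives the estimate for $m_n$. Take $B=2A$.

If $\beta=-1$, then $A=L+\kappa+O(r^\epsilon)$ for a constant $\kappa$. Since $[z^n]L^2=\frac2n\sum_{j<n}1/j$, we find $m_n/2=\log n+\gamma+\kappa+O(n^{-\epsilon})$. Divide the equation by $2$ and take $B=A$.

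If $\beta<-1$, replace $m_n$ by $m_n-2A(1)$ and take $B=2(A-A(1))$; the equation is unchanged. For $|z|\le1$ and $z\ne1$ we have $\Re(A(1)-A(z))\ge a_1(1-\Re z)>0$, so $B(z)\neq0$. Moreover
\[
m_n-2A(1)=a_n^{-1}\,[z^n]\bigl(A-A(1)\bigr)^2\qquad(n\ge1).
\]
For $-2<\beta<-1$ we have $A-A(1)=\Gamma(\mu)(1-z)^{-\mu}+O(r^{\epsilon-\mu})$, and we square and transfer as before. (At $\beta=-\frac32$ this gives $m_*=0$, which (III) allows.)

For $\beta<-2$, choose $\nu$ with $-\beta/2<\nu<-\beta-1$. By~\eqref{e:star}, $A-A(1)=Q+R$, where $R=O(r^\nu)$ and $Q=-A'(1)(1-z)+\cdots$ is a polynomial in $1-z$. Since $\nu>1$, this gives the estimate for $B$. Transfer gives $[z^n]R^2=O(n^{-2\nu-1})=O(n^{\beta-1-\epsilon})$. For large $n$ we have $[z^n]R=a_n$, and differencing the complete expansion of $a_n$ gives
\[
[z^n]\,2QR=-2\beta A'(1)n^{\beta-1}+O(n^{\beta-1-\epsilon}).
\]
This yields the last row.
\end{proof}

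\begin{theorem}[Moments of tree recurrences]\label{t:tree}
Let the weights satisfy~\eqref{e:w}.

(i) Suppose that $\beta\ne-2$ and that $\tau(z)=\sum_{n\ge1}t_nz^n$ is amenable. Then $\Ex X_n^p$ has a complete expansion for every integer $p\ge1$. The same holds for every moment of the depth $Y_n$ of a uniformly chosen leaf.

(ii) Suppose that $\beta=-2$, and take $t_1=0$ and $t_n=n$ for $n\ge2$. Then $\Ex X_n$ has no complete expansion.
\end{theorem}

\begin{proof}
(i) We use induction on the order of the moment, as in~\cite[\S6.1]{FFK}. Let $F_p=\sum_{n\ge1}a_n\Ex(X_n^p)z^n$, so that $F_0=A$. Raise~\eqref{e:tree} to the power $p\ge1$, take expectations, and multiply by $c_n$. This gives
\[
m\odot F_p-2AF_p=\sum_{\substack{p_1+p_2+p_3=p\\ p_2,\,p_3<p}}\binom p{p_1,p_2,p_3}\,\tau^{\odot p_1}\odot(F_{p_2}F_{p_3}),
\]
where $\tau^{\odot0}=1/(1-z)$, and the coefficient of $z$ vanishes on both sides. The right side is amenable by induction, so $F_p$ is amenable by Lemma~\ref{l:tree}. Divide its coefficients by $a_n$.

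For the depth, $Y_1=0$ and $\Ex Y_n^p=\sum_k\frac{2k}n\,p_{n,k}\,\Ex(1+Y_k)^p$ for $n\ge2$. The series $G_p=\sum na_n\Ex(Y_n^p)z^n$ thus satisfy $G_0=\Li_{-1}\odot A$ and
\[
m\odot G_p-2AG_p=2A\sum_{j<p}\binom pjG_j\qquad(p\ge1).
\]
The same induction applies.

(ii) The mean cost is linear and monotone in the toll. The toll $t_n^\circ=2\sum_kp_{n,k}\,k(n-k)$ produces the mean $n^2-n$. Since $a_n\asymp n^{-2}$ and $c_n\asymp n^{-2}$, we have $t_n^\circ\asymp n\log n$ for $n\ge2$. Hence $t_j\gtrsim t_j^\circ/\log n$ for all $j\le n$, and so $\Ex X_n\gtrsim n^2/\log n$.

On the other hand, for each $\varepsilon>0$ we have $t_n\le\varepsilon t_n^\circ+C_\varepsilon$. A unit toll on $n\ge2$ produces the cost $n-1$, so $\Ex X_n=o(n^2)$. But a sequence that is $o(n^2)$ and has a complete expansion is $O(n^{2-\epsilon})$ for some $\epsilon>0$. This contradicts the lower bound.
\end{proof}

Part (i) contains the theorem of~\cite[\S6.1]{FFK} on the moments of their three models. By Theorem~\ref{t:calc}, the admissible tolls include complex powers of the sequences treated there, such as $\binom{2n}n^{1/2}2^{-n}$.

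\begin{example}
\emph{The critical beta-splitting tree.} Here $a_n=1/n$ and $\Theta(s)=\psi(s)-\psi(1)$. Aldous and Pittel~\cite{AP} studied the depth $Y_n$ by recurrences. Aldous and Janson~\cite[Theorem~1.2]{AJ} found the complete expansion of its mean, with exponents governed by the zeros of $\Theta$. They remark that their method does not reach the variance. Theorem~\ref{t:tree} shows that the variance and all higher moments have complete expansions.

For $\beta>-1$, the zeros of~\eqref{e:Theta} correspond to powers $n^\theta$ in $\Ex X_n$ with
\[
\Gamma(\beta+1)\,\Gamma(\theta+2\beta+2)=2\,\Gamma(2\beta+2)\,\Gamma(\theta+\beta+1).
\]
This is the equation studied for beta-splitting trees in~\cite{CMS}, with $\theta-1$ as the variable. We see that it depends on the weights only through $\beta$.\hfill$\Box$
\end{example}

\section{Perspectives}\label{s:persp}

Theorem~\ref{t:main} settles the order of the error in Hadamard composition, but says nothing about the best constants. Theorems~\ref{t:eq} and~\ref{t:tree} give the existence of expansions and the possible exponents. In general they do not give closed forms for the coefficients, which depend on values of $f^*$ and hence on the whole sequence. In this respect the exact representations of~\cite{AJ,CMS,Svihla} yield more in the cases where they apply.

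Two questions are not treated here. At $\beta=-2$, the proof of Theorem~\ref{t:tree}(ii) suggests expansions in descending powers of $\log n$. Asymmetric rules $p_{n,k}\propto a_kb_{n-k}$ lead to equations with two terms of the form $B\cdot(m\odot f)$. Lemma~\ref{l:smooth} bounds each term separately, but in the logarithmic cases the cancellations would have to be tracked as in case~(II).

\end{document}
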